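# Predictions with Proven Error Bars for Cold Fermionic Gases Near Criticality via Pair Field Dominance and Anomaly Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavaskar and Rothstein predicted the compressibility and spin susceptibility of a nearly unitary Fermi gas by assuming that a light dilaton dominates the interactions. Their error, about 20% for $1\le k_F|a|\le 10$, is a dimensional estimate. We obtain results for both quantities that hold at every scattering length above $T_c$, with errors that are proved. The dominant boson is the pair field. We show that at any coupling its four-point function obeys Wick's theorem up to a remainder bounded by the pair propagator itself. Matching to the dilatation anomaly then gives the compressibility with a rigorous error bar, which vanishes at unitarity, at weak coupling and at high temperature. The spin susceptibility is confined to an interval that closes in the last two limits. The inputs are the chemical potential, the contact, and fermion and pair propagators, all at the scattering length of interest. No quasi-particles are assumed. The same inequality excludes a dilaton that becomes massless at unitarity in the normal phase.

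## Introduction

Interactions between fermions near a critical point are commonly attributed to the exchange of one light boson. This replaces a many-body problem by the properties of a single mode, but without a small parameter it is hard to bound what has been left out. Cold spin-1/2 gases are a good place to try. They have one coupling, the scattering length $a$, and it breaks scale invariance through a single operator, the contact [2].

Pavaskar and Rothstein [1] took the boson to be a dilaton $\phi$ with symmetry breaking scale $\Lambda$. Anomaly matching gave them $m_\phi^2\Lambda^2=-3C/4\pi a$, where $C$ is the contact density. Dilaton exchange then fixes a Landau parameter, and with it the compressibility $\kappa$ and the spin susceptibility $\chi$. The argument assumes a Fermi liquid, excludes unitarity itself, and estimates the neglected terms by dimensional analysis.

The known exact results are one-sided. Scale covariance relates the compressibility to the contact and its derivative with respect to $1/a$. The positivity of that derivative bounds $\kappa$ from below [3]. The derivative is often approximated by a loop of two pair propagators [4,5]. This is exact in the dimer and high-temperature limits and uncontrolled in between. The positivity of the fermion determinant [6,7] gives $\chi\le n^2\kappa$, while the Kubo–Kishi bound [8] becomes empty at zero range. We know of no upper bound on $\kappa$, lower bound on $\chi$, or error bound on the loop. Here we supply all three.

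We set $\hbar=m=k_B=1$, $\beta=1/T$ and $\alpha=1/a$. The spin-balanced gas is regulated on a periodic lattice [9], with interaction $g\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow$. Here $4\pi/g=\alpha-k_c<0$, and $k_c$ is proportional to the inverse lattice spacing. Define

$$
\Delta=\frac{|g|}{\sqrt{4\pi}}\,\psi_\downarrow\psi_\uparrow,\qquad \hat{\mathcal C}=\Delta^\dagger\Delta,\qquad \frac{\partial H}{\partial\alpha}=-\int d^3x\,\hat{\mathcal C}. \tag{1}
$$

Then $\mathcal C=\langle\hat{\mathcal C}\rangle=C/4\pi=\partial P/\partial\alpha$, where $P$ is the pressure.

Our correlation inequalities are proved at every lattice spacing and volume. The matching also uses the scale covariance of the zero-range, infinite-volume limit. As usual, we assume that the pressure, its derivatives and the correlators have such a limit. The stability of the zero-range gas was recently proved in [10].

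Let $u=(\vec x,\tau)$, with $\tau$ on the thermal circle. The exact pair propagator and its gap parameter $M$ are

$$
D(u)=\langle{\rm T}\,\Delta(u)\Delta^\dagger(0)\rangle\ge0,\qquad \frac1M=\int d^4u\,D(u). \tag{2}
$$

In vacuum $M=\sqrt{-2\mu}-1/a$. In the medium $M$ vanishes at $T_c$, and by the normal phase we mean $M>0$.

Our central result concerns $W=\langle{\rm T}\,\Delta(u_1)\Delta(u_2)\Delta^\dagger(u_3)\Delta^\dagger(u_4)\rangle$. With $D_{ij}=D(u_i-u_j)$, for all $a$, $\mu$ and $T>0$,

$$
\big|\,W-D_{13}D_{24}-D_{14}D_{23}\,\big|\;\le\;2\sqrt{D_{13}D_{24}D_{14}D_{23}}\,. \tag{3}
$$

The proof is in Appendix B. It rests on a Lee–Yang property in the pair source, which was recently established for attractive fermions by Rayudu, Misawa, Zhao and Takahashi [11]. We give a short independent derivation of the version we need. The idea of extracting correlation inequalities from Lee–Yang zeros goes back to Newman [12].

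Merging the four points into two contact operators gives

$$
\big|\langle{\rm T}\,\hat{\mathcal C}(u)\hat{\mathcal C}(0)\rangle-\mathcal C^2-D(u)D(-u)\big|\le 2\,\mathcal C\sqrt{D(u)D(-u)}\,. \tag{4}
$$

This is the precise sense in which the pair field dominates. Correlations of the anomaly operator are given by the exchange of two pairs, with a remainder controlled by the same propagator. Integrating over $u$, the contact susceptibility $X=(\partial^2P/\partial\alpha^2)_{\mu,T}$ obeys

$$
|X-B_2|\le 2\,\mathcal C B_1,\qquad B_p=\int d^4u\,[D(u)D(-u)]^{p/2}. \tag{5}
$$

Both integrals are controlled by the gap:

$$
B_1\le\frac1M,\qquad B_2\le\frac{2\bar{\mathcal C}}{M},\qquad \bar{\mathcal C}=\max\{\mathcal C,\,D(\vec 0,\beta/2)\}. \tag{6}
$$

Merging only two of the points in (3) gives the counterpart of the mass formula of [1]:

$$
\Big|\Big(\frac{\partial M}{\partial\alpha}\Big)_{\mu,T}+1\Big|\le 2M^2\sqrt{\mathcal C}\int d^4u\,d^4v\,\sqrt{D(u)D(v)D(v-u)}\,. \tag{7}
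$$

Up to this error, the gap grows on the attractive side as $1/|a|$ with unit coefficient. It starts, however, from its value at unitarity, which is nonzero above $T_c$.

No lighter boson can couple to the anomaly. In [1] the divergence of the dilatation current, which is proportional to $\hat{\mathcal C}/a$, equals $-m_\phi^2\Lambda\phi$. Dilaton exchange therefore contributes $a^2m_\phi^2\Lambda^2\sim|a|\,\mathcal C$ to $X$. All spectral contributions to $X$ are positive, so this term cannot cancel. But (5) and (6) give $X\le2(\mathcal C+\bar{\mathcal C})/M$. This stays bounded as $|a|\to\infty$ at any temperature where the unitary gas is normal.

## Predictions

Define

$$
\lambda=2\Big(\mu-T\frac{\partial\mu}{\partial T}\Big),\qquad A=4\,\mathcal C-2T\frac{\partial\mathcal C}{\partial T}, \tag{8}
$$

with derivatives at fixed density $n$ and fixed $a$. The dilatation Ward identity makes the isothermal compressibility an affine function of $X$ (Appendix A). Inserting (5), we find for $\lambda\neq0$

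$$
\boxed{\;n^2\kappa=\frac{3n}{\lambda}-\frac{A}{a\lambda^2}+\frac{B_2}{a^2\lambda^2}\;\pm\;\frac{2\,\mathcal C B_1}{a^2\lambda^2}\;} \tag{9}
$$

The exact value is guaranteed to lie in this interval, for either sign of $a$. The first term is the scale-invariant result, the second is the anomaly, and the third is the exchange of two pairs.

At unitarity (9) reduces to a known identity. There is also a bound that involves only the contact and the pair propagator, and that remains nontrivial there. For $1/a\le0$ and $A>0$,

$$
\kappa\le\frac{9\,(B_2+2\,\mathcal C B_1)}{A^2}\le\frac{18\,(\mathcal C+\bar{\mathcal C})}{A^2M}. \tag{10}
$$

A large compressibility therefore requires a light pair field.

We now give the size of the error in (9) in three regimes. The first two use the standard leading-order form of $D$, and none of the three is needed for the proofs.

*High temperature.* For fugacity $z\ll1$ and $\beta\ll a^2$, we have $D\simeq e^{2\mu\tau}(\pi\tau)^{-2}e^{-x^2/\tau}$ on $0<\tau<\beta$. The Gaussian integrals give

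$$
\mathcal C=\frac{z^2}{(\pi\beta)^2},\qquad B_2=\frac{z^2}{(\pi\beta)^{3/2}},\qquad B_1=z\sqrt{\frac{\pi\beta}{8}}. \tag{11}
$$

The value of $B_2$ agrees with the second $\alpha$ derivative, at $\alpha=0$, of the Beth–Uhlenbeck pressure $\sqrt2\,z^2T(2\pi\beta)^{-3/2}e^{\beta\alpha^2}[1+{\rm erf}(\alpha\sqrt\beta)]$. The relative error in (5) is $z/\sqrt2$. With $\lambda=3T$, the relative half-width of (9) is

$$
\frac{\delta\kappa}{\kappa}=\frac{z^2\beta}{9a^2}=\frac{32}{81\pi}\Big(\frac{T_F}{T}\Big)^4\frac1{(k_Fa)^2}. \tag{12}
$$

*Weak attraction.* Here $D\simeq4\pi a^2G_0^2$, with $G_0$ the free fermion propagator, outside a core whose integral is $|a|$. Hence $\mathcal C\simeq\pi n^2a^2$, $B_2\simeq2|a|\mathcal C$ and $B_1=O(a^2)$. For $T\ll T_F$, (9) reproduces $\kappa/\kappa_0=1-2k_Fa/\pi$, where $\kappa_0$ is the zero-temperature free value. The error bar is of second order in $k_Fa$.

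*Degenerate gas near unitarity.* Using $B_1\le1/M$ and the first term of (9),

$$
\frac{\delta\kappa}{\kappa}\lesssim\frac1{6\pi}\,\frac{C}{nk_F}\,\frac{\kappa}{\kappa_0}\,\frac{k_F}{M}\,\frac1{(k_Fa)^2}. \tag{13}
$$

For the typical measured values $C/nk_F\approx3$ and $\kappa/\kappa_0\approx2$ [13], this is about $0.3\,(k_F/M)(k_Fa)^{-2}$. It falls below the 20% estimated in [1] once $(k_Fa)^2M/k_F\gtrsim2$, and keeps decreasing towards unitarity.

We turn to the spin susceptibility $\chi=\partial(n_\uparrow-n_\downarrow)/\partial h$, where $\mu_{\uparrow,\downarrow}=\mu\pm h$. Let $G_k=\langle c_{k\sigma}(\beta/2)c_{k\sigma}^\dagger\rangle$ be the exact fermion propagator at half the thermal period. It measures the spectral weight within about $T$ of the chemical potential. Define

$$
\chi_b=2\beta\int\!\frac{d^3k}{(2\pi)^3}\,G_k^2,\qquad \eta=\sum_kG_k\,c_{-k\downarrow}c_{k\uparrow},\qquad \mathcal Z=\frac{\langle\{\eta,\eta^\dagger\}\rangle+2\langle\eta(\beta/2)\eta^\dagger\rangle}{\sum_kG_k^2}. \tag{14}
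$$

Thus $\chi_b$ is the dressed particle-hole bubble, and $\mathcal Z$ measures the fluctuations of pairs built from low-energy fermions. In Appendix C we prove

$$
\boxed{\;\frac{\chi_b}{\mathcal Z}\;\le\;\chi\;\le\;n^2\kappa\;} \tag{15}
$$

The lower bound is new. The upper bound is the known one, and (9) or (10) now bounds its right side.

For the free gas, $G_k^2=n_k(1-n_k)$ and $\mathcal Z=1$, so both inequalities are equalities. At high temperature both ends tend to $n/T$, including at unitarity. In general, (15) shows that a small $\chi$ requires either a loss of low-energy spectral weight or enhanced pair fluctuations.

## Conclusions

Critical boson dominance holds in the attractive Fermi gas as an inequality, and the boson is the pair field. Combined with the dilatation anomaly, it gives two-sided results for both response functions considered in [1]. They hold throughout the normal phase, at any scattering length and without a Fermi liquid. Equation (5) also bounds the error of the two-pair loop used for the contact susceptibility in [4,5], provided the loop is evaluated with the exact $D$.

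These results have limits. They need propagators as input. We have evaluated them only at weak coupling and high temperature, so we give no numerical curves for the strongly interacting degenerate gas. The error bounds grow as $T\to T_c$ and are not useful at the transition itself. The interval for $\chi$ does not close at unitarity in the degenerate regime. Diagrammatic and lattice Monte Carlo calculations have access to the required propagators, and could test (9) and (15) without adjustable parameters.

## Appendix A: Anomaly Matching

The identities in this appendix are thermodynamic rearrangements of Tan's relations [2,3]. In the zero-range limit $P(s^2\mu,s^2T,s\alpha)=s^5P(\mu,T,\alpha)$, so

$$
2\mu P_\mu+2TP_T+\alpha P_\alpha=5P. \tag{A1}
$$

Subscripts on $P$ denote partial derivatives. In particular $P_\mu=n$, $P_{\mu\mu}=n^2\kappa$ and $P_{\alpha\alpha}=X$. Differentiating (A1) with respect to $\mu$ and $\alpha$ gives

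$$
2\mu P_{\mu\mu}+2TP_{\mu T}+\alpha P_{\mu\alpha}=3n,\qquad 2\mu P_{\mu\alpha}+2TP_{\alpha T}+\alpha X=4\,\mathcal C.
$$

At fixed density, $P_{\mu T}=-P_{\mu\mu}\,\partial_T\mu$ and $P_{\alpha T}=\partial_T\mathcal C-P_{\mu\alpha}\,\partial_T\mu$. Therefore

$$
\lambda P_{\mu\mu}+\alpha P_{\mu\alpha}=3n,\qquad \lambda P_{\mu\alpha}+\alpha X=A. \tag{A2}
$$

Eliminating $P_{\mu\alpha}$,

$$
\lambda^2n^2\kappa=3n\lambda-\alpha A+\alpha^2X. \tag{A3}
$$

Together with (5), this is (9).

For (10), set $y=P_{\mu\alpha}/P_{\mu\mu}$ and $R=X-y^2P_{\mu\mu}$. The Hessian of $P$ in $(\mu,\alpha)$ is a matrix of static susceptibilities, so $R\ge0$. Multiply the first equation of (A2) by $y$ and subtract it from the second. This gives $3ny=A-\alpha R$. If $\alpha\le0$ and $A>0$, then $3ny\ge A$, and

$$
X\ge y^2P_{\mu\mu}\ge\kappa A^2/9.
$$

Equations (5) and (6) now give (10).

## Appendix B: Pair Field Dominance

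On the lattice,

$$
H-\mu N=\mathcal H_0-U\sum_xp_x^\dagger p_x,\qquad \mathcal H_0=\sum_\sigma c_\sigma^\dagger Kc_\sigma,\qquad p_x=c_{x\downarrow}c_{x\uparrow},
$$

where $K$ is real and symmetric and $U>0$. The field $\Delta$ is a positive multiple of $p$. Since (3) is homogeneous, it suffices to prove it for $p$.

**Free fermions.** Take any finite sequence of sites $x_i$ and time steps $\tau_i\ge0$ with $\sum_i\tau_i=\beta$. For independent complex sources $J_i$ and $\tilde J_i$, define

$$
Q=\frac1{{\rm Tr}\,e^{-\beta\mathcal H_0}}\,{\rm Tr}\prod_ie^{-\tau_i\mathcal H_0}\,(1+J_i\,p_{x_i}^\dagger)(1+\tilde J_i\,p_{x_i}). \tag{B1}
$$

A monomial contributes only if it contains equally many $p^\dagger$ and $p$, say $r$ of each, at index sets $I$ and $I'$.

Write $p^\dagger=-c_\downarrow^\dagger c_\uparrow^\dagger$ and move all down-spin operators to the left. The sign produced is $(-1)^{r+r(2r-1)}=1$. The coefficient is thus the square of a spinless expectation value. By Wick's theorem it equals $(\det\mathsf G_{I'I})^2$, where $\mathsf G$ is the real matrix of ordered free propagators.

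The Cauchy–Binet formula then gives

$$
Q=\det\big(1+\tilde J\,\mathsf G\,J\,\mathsf G^T\big), \tag{B2}
$$

with $J$ and $\tilde J$ diagonal. If all sources have positive real part, $\tilde J^{-1}+\mathsf GJ\mathsf G^T$ has a positive definite Hermitian part, so $Q\ne0$.

Now shift every source by $\delta>0$. The shifted polynomial is nonzero whenever all sources lie in the *closed* right half-plane.

**Interactions.** We have $e^{\epsilon Up^\dagger p}=1+t\,p^\dagger p$, with $t=e^{\epsilon U}-1>0$. To insert this factor at position $i$, write

$$
Q=Q_0+Q_1J_i+Q_2\tilde J_i+Q_3J_i\tilde J_i
$$

and replace $Q$ by $Q_0+tQ_3$. This is a contraction of the type introduced by Asano and by Lieb and Sokal [14].

The replacement preserves the absence of zeros. Fix the other sources in the closed right half-plane. Then $Q_0\neq0$, so there is nothing to prove if $Q_3=0$. Otherwise set $J_i=\tilde J_i=y$. Both roots of the resulting quadratic have negative real part. Their product $Q_0/Q_3$ is therefore not a negative real number, and $Q_0+tQ_3\ne0$.

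Apply this at every site and time step of a Trotter product. Keep four further positions for the external operators, each with one source $y_1,\dots,y_4$ and the other set to zero. Send $\delta\to0$, take the Trotter limit, and divide by the positive constant term. By Hurwitz's theorem,

$$
F=1+D_{13}y_1y_3+D_{24}y_2y_4+D_{14}y_1y_4+D_{23}y_2y_3+Wy_1y_2y_3y_4 \tag{B3}
$$

has no zeros when all ${\rm Re}\,y_i>0$. Its coefficients are limits of sums of squares, and so are nonnegative.

**The four-point inequality.** Constraints on four-variable polynomials of this kind are familiar from the theory of the half-plane property [15]. We derive the one we need.

Let $\xi=\sqrt{D_{13}D_{24}}$ and $\zeta=\sqrt{D_{14}D_{23}}$. Rescaling the $y_i$ by positive factors whose product is one brings (B3) to the form

$$
F=1+\xi(y_1y_3+y_2y_4)+\zeta(y_1y_4+y_2y_3)+Wy_1y_2y_3y_4.
$$

If some $D_{ij}$ vanishes, take a limit of such rescalings and use Hurwitz's theorem again.

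First set all $y_i=y$, so that $F=1+2(\xi+\zeta)y^2+Wy^4$. If $W>(\xi+\zeta)^2$, the roots in $y^2$ are not real, and there is a root with ${\rm Re}\,y>0$. Hence $\sqrt W\le\xi+\zeta$.

Next set $y_1=y_3=se^{i\theta}$ and $y_2=y_4=se^{-i\theta}$, with $s>0$ and $|\theta|<\pi/2$. Then

$$
F=1+2s^2(\xi\cos2\theta+\zeta)+Ws^4.
$$

This is real, positive at $\theta=0$, and never zero. Letting $\theta\to\pi/2$ gives $1+Ws^4\ge2s^2(\xi-\zeta)$ for all $s$, so $\sqrt W\ge\xi-\zeta$. Exchanging $y_3$ and $y_4$ gives $\sqrt W\ge\zeta-\xi$.

We conclude that $|\xi-\zeta|\le\sqrt W\le\xi+\zeta$. Squaring yields (3).

**Consequences.** Since time steps may vanish, a $\Delta^\dagger$ can be placed immediately to the left of a $\Delta$ to form $\hat{\mathcal C}$. The corresponding $D_{ij}$ equals $\mathcal C$. Doing this twice gives (4). By (1),

$$
X=\int d^4u\,\big[\langle{\rm T}\,\hat{\mathcal C}(u)\hat{\mathcal C}(0)\rangle-\mathcal C^2\big]+\frac{2\,\mathcal C}{k_c-\alpha}.
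$$

The last term comes from the factor $g^2$ in $\hat{\mathcal C}$ and vanishes at zero range. This proves (5).

In the same limit,

$$
\partial_\alpha D(v)=\int d^4u\,\big[\langle{\rm T}\,\Delta(v)\Delta^\dagger(0)\hat{\mathcal C}(u)\rangle-\mathcal C D(v)\big].
$$

By (3), the integrand differs from $D(v-u)D(u)$ by at most $2\sqrt{\mathcal C D(v)D(v-u)D(u)}$. Integrating over $v$ and multiplying by $M^2$ gives (7).

The first bound in (6) follows from $\sqrt{D(u)D(-u)}\le\frac12[D(u)+D(-u)]$. For the second, the Cauchy–Schwarz inequality gives $D(\vec x,\tau)\le D(\vec0,\tau)$. The spectral representation shows that $D(\vec 0,\tau)$ is convex in $\tau$, and it tends to $\mathcal C$ as $\tau\to\beta^-$. So $D\le\bar{\mathcal C}$ for $\beta/2\le\tau<\beta$. Using the symmetry $u\to-u$,

$$
B_2=2\int_{0<\tau<\beta/2}d^4u\,D(u)D(-u)\le2\bar{\mathcal C}/M.
$$

## Appendix C: Spin Susceptibility

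With $t$ as above, use the decoupling [6]

$$
e^{\epsilon Un_\uparrow n_\downarrow}=\tfrac12\sum_{s=\pm1}(1+s\sqrt t\,n_\uparrow)(1+s\sqrt t\,n_\downarrow).
$$

For each configuration of the signs $s$, the two species are independent copies of one real spinless problem. Let $[O]_s$ be the unnormalized trace in that problem with a bilinear $O$ inserted. Up to a sign from operator ordering, the expectation of an up-spin bilinear $O$ times a down-spin bilinear $O'$ is the Trotter limit of

$$
(O,O')=\frac{\sum_s[O]_s[O']_s}{\sum_s[1]_s^2}. \tag{C1}
$$

This form is positive semidefinite. In particular $(N,N)\ge(N,1)^2$, so $N_\uparrow$ and $N_\downarrow$ have nonnegative covariance. That covariance equals $VT(n^2\kappa-\chi)/4$, which gives the upper bound in (15).

For the lower bound we use a trial operator that adds and removes a particle. This is similar in spirit to Ginibre's classical bound on number fluctuations [16]. We control its norm by a Cauchy–Schwarz step like that of the QCD mass inequalities [17].

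Let $\varrho$ be the square root of the Gibbs density matrix, so that ${\rm Tr}[\varrho\,O\varrho\,O']=\langle O(\beta/2)O'\rangle$. Since $G_k$ is positive and even in $k$, its Fourier transform is a real positive matrix. Write it as $\sum_jv_jv_j^T$ with real vectors $v_j$, and put $d_{j\sigma}=\sum_xv_j(x)c_{x\sigma}$. Then $\eta=\sum_jq_j$, where $q_j=d_{j\downarrow}d_{j\uparrow}$.

With $S^+=\sum_xc_{x\uparrow}^\dagger c_{x\downarrow}$ and $S^-=(S^+)^\dagger$, define

$$
\Phi=S^+\varrho,\qquad \Psi=\sum_j\big(d_{j\uparrow}^\dagger\,\varrho\,d_{j\downarrow}-d_{j\downarrow}\,\varrho\,d_{j\uparrow}^\dagger\big). \tag{C2}
$$

Spin rotation invariance gives ${\rm Tr}\,\Phi^\dagger\Phi=\langle S^-S^+\rangle=VT\chi/2$. Using $[S^-,\varrho]=0$, cyclicity of the trace and $[S^-,d_{j\uparrow}^\dagger]=d_{j\downarrow}^\dagger$,

$$
{\rm Tr}\,\Phi^\dagger\Psi=\sum_j{\rm Tr}\big[\varrho\,[S^-,d_{j\uparrow}^\dagger]\,\varrho\,d_{j\downarrow}\big]=\sum_kG_k^2. \tag{C3}
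$$

Multiplying out the norm of $\Psi$ gives

$$
\begin{aligned}
{\rm Tr}\,\Psi^\dagger\Psi=\sum_{i,j}\Big[&\big\langle(d_{i\uparrow}d_{j\uparrow}^\dagger)(\tfrac\beta2)\;d_{j\downarrow}d_{i\downarrow}^\dagger\big\rangle+\big\langle(d_{i\downarrow}^\dagger d_{j\downarrow})(\tfrac\beta2)\;d_{j\uparrow}^\dagger d_{i\uparrow}\big\rangle\\
&-2\big\langle(d_{i\uparrow}d_{j\downarrow})(\tfrac\beta2)\;d_{j\uparrow}^\dagger d_{i\downarrow}^\dagger\big\rangle\Big].
\end{aligned} \tag{C4}
$$

Each expectation value contains one up-spin and one down-spin bilinear. By (C1) its modulus is at most $\frac12[(O,O)+(O',O')]$.

A diagonal element $(O,O)$ has the same operators for both spins, so it is a pair correlator. For the three terms of (C4), up to exchanging $i$ and $j$, these correlators are $\langle q_iq_j^\dagger\rangle$, $\langle q_i^\dagger q_j\rangle$ and $\langle q_i(\beta/2)q_j^\dagger\rangle$. Summing over $i$ and $j$,

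$$
{\rm Tr}\,\Psi^\dagger\Psi\le\langle\eta\eta^\dagger\rangle+\langle\eta^\dagger\eta\rangle+2\langle\eta(\beta/2)\eta^\dagger\rangle=\mathcal Z\sum_kG_k^2. \tag{C5}
$$

The inequality $|{\rm Tr}\,\Phi^\dagger\Psi|^2\le{\rm Tr}\,\Phi^\dagger\Phi\;{\rm Tr}\,\Psi^\dagger\Psi$ now gives $VT\chi/2\ge\sum_kG_k^2/\mathcal Z$. This is the lower bound in (15).

## References

[1] S. Pavaskar and I. Z. Rothstein, arXiv:2409.18379; see also Phys. Rev. B **105**, 235107 (2022).

[2] S. Tan, Ann. Phys. **323**, 2952, 2971, 2987 (2008).

[3] E. Taylor and M. Randeria, Phys. Rev. A **81**, 053610 (2010).

[4] T. Enss, Phys. Rev. Lett. **123**, 205301 (2019).

[5] K. Fujii and Y. Nishida, Phys. Rev. A **102**, 023310 (2020).

[6] J. E. Hirsch, Phys. Rev. B **28**, 4059 (1983).

[7] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[8] K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990).

[9] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

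[10] Y. Goto, arXiv:2612.22150.

[11] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, arXiv:2609.23942.

[12] C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).

[13] M. J. H. Ku *et al.*, Science **335**, 563 (2012); B. Mukherjee *et al.*, Phys. Rev. Lett. **122**, 203402 (2019).

[14] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

[15] Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, arXiv:math/0202034; P. Brändén, arXiv:0904.0363.

[16] J. Ginibre, Phys. Lett. A **24**, 223 (1967).

[17] D. Weingarten, Phys. Rev. Lett. **51**, 1830 (1983).
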